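\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Nielsen equivalence of generating tuples is undecidable]{Nielsen equivalence of generating tuples is undecidable in small cancellation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a torsion-free small cancellation group $G=\gen{a,y}$ such that, for every $k\ge 3$, no algorithm decides whether a given generating $k$-tuple of $G$ is Nielsen equivalent to $(a,y,1,\dots,1)$. More generally, the word problem of an arbitrary finitely presented group can be embedded into Nielsen equivalence of generating $k$-tuples of a two-generated small cancellation group, for all $k\ge3$ at once. We also treat minimal generating tuples. It follows that, for $2\le n\le k$, there is a torsion-free word-hyperbolic group of rank $n$ in which Nielsen equivalence of generating $k$-tuples is undecidable if and only if $k\ge 3$.
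\end{abstract}

\subjclass[2020]{Primary 20F10, 20F65; Secondary 20F06, 20F67}
\keywords{Nielsen equivalence, word-hyperbolic groups, undecidability}

\maketitle

\section{Introduction}

Let $G$ be a group. A \emph{Nielsen move} on a tuple $(g_1,\dots,g_k)\in G^k$ permutes the entries, inverts one entry, or replaces $g_i$ by $g_ig_j$ for some $j\ne i$. Tuples $T$ and $T'$ are \emph{Nielsen equivalent}, written $T\sim T'$, if a finite sequence of such moves leads from one to the other. Let $\theta_T:F_k\to G$ be the homomorphism sending the standard basis of the free group $F_k$ to $T$. Then $T\sim T'$ if and only if $\theta_{T'}=\theta_T\circ\varphi$ for some $\varphi\in Aut(F_k)$. In particular, conjugating $T$ by an element of $\gen T$ does not change its class. We call $T$ \emph{reducible} if it is equivalent to a tuple with a trivial entry, that is, if $\ker\theta_T$ contains a primitive element. Otherwise $T$ is \emph{irreducible}.

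The basic problem of the subject is to tell the classes of \emph{generating} tuples apart. For pairs there is Nielsen's commutator test, and nothing comparable is known for $k\ge 3$. We consider the algorithmic form of this problem. The \emph{Nielsen problem for generating $k$-tuples} of a finitely presented group $G$ takes as input two $k$-tuples of words, each known to generate $G$, and asks whether they are equivalent.

If the tuples are not required to generate, the problem is undecidable in some small cancellation groups. As Kapovich and Weidmann observe in \cite{KW10,KW16}, $(g_1,\dots,g_n,h)\sim(g_1,\dots,g_n,1)$ holds exactly when $h\in\gen{g_1,\dots,g_n}$, and the membership problem can be unsolvable by a theorem of Rips \cite{R}. This argument gives no information on generating tuples, because the two tuples above are always equivalent when both generate $G$. (The introduction of \cite{K} attributes undecidability for generating tuples to \cite{KW10}. The only argument given in \cite{KW10} is the one just recalled, and we know of no proof for generating tuples in the literature.)

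The case of most interest is the comparison with a stabilized minimal tuple. Wiegold's conjecture predicts that, if $G=\gen{a,y}$ is a finite simple group and $k\ge3$, then every generating $k$-tuple is equivalent to $(a,y,1,\dots,1)$; see \cite{Lu}. The analogous statement holds for free groups by Nielsen, and for closed surface groups of negative Euler characteristic by Louder \cite{Lo}. The main result of \cite{KW10} is that it fails for triples in some two-generated small cancellation groups.

Two kinds of methods have been used to separate Nielsen classes. Algebraic invariants, derived from Fox calculus and relation modules, appear in the work of Lustig and Moriah \cite{LM} and of Evans \cite{E}; see \cite{K} for a recent account. Cancellation and folding arguments give Weidmann's uniqueness theorem for free products \cite{W}, as well as generating $n$-tuples of hyperbolic groups that remain inequivalent after $n-1$ stabilizations \cite{KW16}. They also give finiteness theorems. By Delzant \cite{D}, see also \cite[Theorem~1.3]{KW04}, a torsion-free hyperbolic group has only finitely many classes of generating pairs.

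Our main result shows that no effective method can separate all classes once $k\ge3$, even in a fixed two-generated small cancellation group.

\begin{thm}\label{main}
Let $Q$ be a group given by a finite presentation. One can effectively construct a finite $C'(1/100)$ presentation of a torsion-free word-hyperbolic group $G$ of rank two, a generating pair $(a,y)$ of $G$, and, for every $k\ge3$ and every word $w$ in the generators of $Q$, a generating $k$-tuple $T_k(w)$ of $G$, such that the following hold.
\begin{enumerate}
\item $T_k(w)\sim T_k(w')$ if and only if $w=w'$ in $Q$.
\item If $w=1$ in $Q$, then $T_k(w)\sim(a,y,1,\dots,1)$. If $w\ne1$ in $Q$, then $T_k(w)$ is irreducible.
\end{enumerate}
\end{thm}

There is a companion statement for minimal generating tuples.

\begin{thm}\label{minimal}
Let $Q$ be a group given by a finite presentation. One can effectively construct a finite $C'(1/100)$ presentation of a torsion-free word-hyperbolic group $G'$ of rank three and, for every word $w$ in the generators of $Q$, a generating triple $T'(w)$ of $G'$, such that $T'(w)\sim T'(w')$ if and only if $w=w'$ in $Q$.
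\end{thm}

Together these determine all ranks and tuple sizes for which the problem can be unsolvable.

\begin{cor}\label{table}
Let $2\le n\le k$. A torsion-free word-hyperbolic group of rank $n$ with unsolvable Nielsen problem for generating $k$-tuples exists if and only if $k\ge3$.

Moreover, for every $n\ge2$ there is a torsion-free $C'(1/100)$ group of rank $n$, with a generating $n$-tuple $T$, such that for every $k>n$ both of the following are undecidable for a given generating $k$-tuple: whether it is reducible, and whether it is equivalent to $(T,1,\dots,1)$.
\end{cor}

In particular, in such a group no recursive function of the word lengths bounds the number of Nielsen moves needed to reduce a reducible generating tuple. The classes in Theorem~\ref{main} can also be made invisible in finite groups.

\begin{cor}\label{finite}
There is a residually finite torsion-free word-hyperbolic group $G=\gen{a,y}$ which, for every $k\ge3$, has infinitely many pairwise inequivalent irreducible generating $k$-tuples that become equivalent to $(a,y,1,\dots,1)$ in every finite quotient of $G$.
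\end{cor}

Thus these examples say nothing against Wiegold's conjecture itself, which we do not address. Also, each $T_k(w)$ becomes equivalent to $(a,y,1,\dots,1)$ after one stabilization. We do not know whether Theorem~\ref{main} has a version in rank $n$ that survives $n-1$ stabilizations.

The proof starts from a Rips group with normal subgroup $N=\gen{a,b}$ and quotient $Q$. The conjugates of $(a,b)$ all generate $N$, and their Nielsen classes correspond to the elements of $Q$. We adjoin a generator $y$, together with relations that make these pairs and $y$ generate the whole group. The new relations are chosen so that they cannot be read in the image of a primitive element. The idea of using such relations comes from the weak version of the main theorem in \cite[Section~4]{KW10}; compare the blocking words of Minsky \cite{M}. There the ambient group is free. We need a single word that is unreadable for infinitely many tuples of all sizes, which generate non-free subgroups. This is provided by Proposition~\ref{block}, whose proof builds on Weidmann's theorem \cite{W}.

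\section{Small cancellation theory}

Let $\gen{X\mid R}$ be a finite presentation with cyclically reduced relators, and let $R^*$ be the set of cyclic permutations of the relators and their inverses. A \emph{piece} is a common initial segment of two distinct elements of $R^*$. The presentation satisfies $C'(\lambda)$ if every piece that is a subword of $r\in R^*$ has length less than $\lambda|r|$. We use the following standard facts; see \cite[Chapter~V]{LS}.

\begin{prop}\label{green}
Let $P=\gen{X\mid R}$ be a finite $C'(1/100)$ presentation.
\begin{enumerate}
\item Every nonempty reduced word that represents $1$ in $P$ contains a subword $s$ of some $r\in R^*$ with $|s|>0.97|r|$.
\item The group $P$ is word-hyperbolic. It is torsion-free if no relator is a proper power.
\end{enumerate}
\end{prop}

\begin{defn}
A reduced word is \emph{Dehn reduced} if it contains no subword $s$ of any $r\in R^*$ with $|s|>|r|/2$. A word is \emph{cyclically Dehn reduced} if all its cyclic permutations are Dehn reduced. A cyclically reduced word $u$ is \emph{clean} if every common subword of a cyclic permutation of $u$ and of an element $r\in R^*$ has length less than $|r|/10$.
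\end{defn}

The next lemma is a familiar consequence of the structure of annular diagrams. We prove it because we need control of the conjugator.

\begin{lem}\label{conj}
Let $P=\gen{X\mid R}$ satisfy $C'(1/100)$. Let $u$ and $v$ be nonempty words, with $u$ clean and $v$ cyclically Dehn reduced, and suppose that $hvh^{-1}=u$ in $P$. Then $v$ is a cyclic permutation of $u$, and $h$ lies in the subgroup generated by the letters occurring in $u$.
\end{lem}

\begin{proof}
Consider the expressions $h=qgp^{-1}$ in $P$ in which $p$ and $q$ are words in the letters of $v$ and of $u$ respectively, and the reduced forms $v'$ of $p^{-1}vp$ and $u'$ of $q^{-1}uq$ are cyclic permutations of $v$ and $u$. Choose one in which the word $g$ is as short as possible. Then $g$ is Dehn reduced, and $gv'g^{-1}u'^{-1}=1$ in $P$.

Suppose that $g$ is nonempty. The word $gv'g^{-1}u'^{-1}$ is reduced as written, since a cancelling letter of $g$ could be absorbed into $p$ or $q$. So it contains a subword $s$ of some $r\in R^*$ with $|s|>0.97|r|$. Write $s=s_1s_2s_3s_4$, where the factors are the possibly empty parts of $s$ in $g$, $v'$, $g^{-1}$ and $u'^{-1}$. We have $|s_1|,|s_2|,|s_3|\le|r|/2$ and $|s_4|<|r|/10$.

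The terminal segment of $g$ of length $\min(|s_1|,|s_3|)$ occurs in both $r$ and $r^{-1}$. It is a piece, since $r$ is not conjugate to $r^{-1}$ in the free group. Hence one of $s_1,s_3$ is shorter than $|r|/100$.

Assume that it is $s_3$. Then $|s_1|+|s_2|>0.86|r|$. So $s_1$ is a terminal segment of $g$ longer than $0.36|r|$, the word $s_2$ is an initial segment of $v'$, and $s_1s_2$ equals in $P$ a word shorter than $0.14|r|$. Thus $gs_2$ is represented by a word shorter than $g$, and $h=q(gs_2)(ps_2)^{-1}$ contradicts our choice. If $s_1$ is the short one, apply the same argument to $s_3^{-1}s_2^{-1}$.

Therefore $g$ is empty. The reduced form of $v'u'^{-1}$ contains no subword of any $r\in R^*$ longer than $0.6|r|$, so it is empty. Hence $v'=u'$ as words, and $h=qp^{-1}$ is a word in the letters of $u$.
\end{proof}

\section{The presentations}\label{pres}

For a word $c$ and a letter $y$ put
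\[
B(c,y)=(yc\,y^{-1}c)(yc^2y^{-1}c^2)\cdots(yc^5y^{-1}c^5)\,y .
\]
This word contains both $yc^jy^{-1}$ and $y^{-1}c^jy$ for $j=1,\dots,5$. For a finite set $I$ of positive integers put
\[
D_I=\prod_{j\in I}a^2b^{2j},\qquad W_I(c,y)=\prod_{j\in I}B(c,y)\,y^{2j},
\]
with the factors in increasing order of $j$.

Write $Q=\gen{x_1,\dots,x_p\mid r_1,\dots,r_q}$, where the $r_l$ are nonempty reduced words. Choose an integer $J\ge200$ with $J\ge 200+|r_l|$ for all $l$. Take $J$ so large that each relator in the following list can be given its own set $I$ of $1000$ integers in $[J,2J]$, these sets being pairwise disjoint. We omit $I$ from the notation.
\begin{align*}
R_1&:\quad r_l^{-1}D\quad\text{and}\quad x_i^{\varepsilon}d^{-1}x_i^{-\varepsilon}d\,D
&&(\text{all } l,i;\ \varepsilon=\pm1;\ d\in\{a,b\}),\\
R_2&:\quad t^{-1}a^{-1}t\,U,\quad\text{where } U=W(a,z),\\
R_3&:\quad x^{-1}W(a,y)&&(x\in\{x_1,\dots,x_p,b,z,t\}),\\
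R_3'&:\quad x^{-1}W(a^2b^2,y)&&(x\in\{x_1,\dots,x_p\}).
\end{align*}
Define
\begin{align*}
P_1&=\gen{x_1,\dots,x_p,a,b\mid R_1},\\
P_2&=\gen{x_1,\dots,x_p,a,b,z,t\mid R_1,R_2},\\
G&=\gen{x_1,\dots,x_p,a,b,z,t,y\mid R_1,R_2,R_3},\\
G'&=\gen{x_1,\dots,x_p,a,b,y\mid R_1,R_3'}.
\end{align*}
The group $P_1$ is an instance of the Rips construction \cite{R}.

\begin{lem}\label{basic}
The following hold.
\begin{enumerate}
\item The four presentations satisfy $C'(1/100)$, and no relator is a proper power.
\item Let $s$ be a subword of $r$ with $|s|\ge|r|/10$. If $r\in R_1^*$, then $s$ contains $(a^2b^3)^{\pm1}$. If $r\in R_3^*$ or $r\in R_3'^*$, then $s$ or $s^{-1}$ contains three disjoint copies of $B(a,y)$ or of $B(a^2b^2,y)$, respectively.
\item The subgroup $N=\gen{a,b}$ is normal in $P_1$, and $P_1/N=Q$.
\item The group $G$ is generated by $a,y$. The group $G'$ is generated by $a,b,y$ and has rank three.
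\end{enumerate}
\end{lem}

\begin{proof}
Call a maximal power of one generator in a cyclic word a \emph{long run} if its length is at least $2J$. Each relator is cyclically reduced. It consists of $1000$ long runs, each of length at most $4J+2$, separated by gaps of length at most $J$. In particular it has length at least $2000J$.

The long run belonging to $j$ is $b^{2j}$ in $R_1$. In the other relators it is the $(2j+2)$-th power of $z$ or $y$, or the $(2j+1)$-th power if $j=\max I$. Hence no long run occurs twice among the relators and their inverses, and no relator is a proper power. A subword of length $10J$ contains a long run together with both adjacent letters. This determines the relator, its orientation and the position of the subword. So pieces are shorter than $10J$, which proves (1).

The words listed in (2) have length at most $J$, and they recur around the cyclic relator at intervals of at most $5J$. Since $|r|/10\ge200J$, part (2) follows.

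Part (3) and the generation statements in (4) are read off from the relators. Finally, $G'$ maps onto $(\mathbb Z/2)^3$ by sending $a,b,y$ to a basis and all $x_i$ to zero.
\end{proof}

\section{Folds and Nielsen equivalence}

In this section $H$ is any group and $K=H*\gen y$. Every element of $K$ has a unique \emph{normal form} $h_0y^{\varepsilon_1}h_1\cdots y^{\varepsilon_l}h_l$, where $\varepsilon_i=\pm1$, the \emph{syllables} $h_i$ lie in $H$, and $h_i\ne1$ whenever $\varepsilon_i=-\varepsilon_{i+1}$. An element that is not conjugate into $H$ is conjugate to a \emph{cyclic normal form} $y^{\varepsilon_1}h_1\cdots y^{\varepsilon_l}h_l$, in which the same condition holds with indices modulo $l$. It is unique up to cyclic permutation.

We use a version of Stallings folds \cite{St}. A \emph{labelled graph} is a finite connected graph $\Gamma$ with oriented edges of two kinds: \emph{$y$-edges}, labelled $y$, and \emph{$H$-edges}, labelled by elements of $H$, possibly by $1$. An edge $e$ runs from $o(e)$ to $\tau(e)$, and every edge path has a label in $K$. The \emph{rank} of a connected graph is its first Betti number.

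Let $\Gamma_H$ be the subgraph formed by all vertices and all $H$-edges. Write $v\approx v'$ if some path in $\Gamma_H$ with label $1$ joins $v$ to $v'$. This is an equivalence relation. We call $\Gamma$ \emph{generating} if the label map $\pi_1(\Gamma,v)\to K$ is onto. This does not depend on $v$.

\begin{defn}
Let $e,e'$ be distinct $y$-edges with $o(e)\approx o(e')$. To \emph{fold} $e'$ onto $e$, delete $e'$ and add a new $H$-edge $f$, with label $1$, from $\tau(e)$ to $\tau(e')$. Folds with $\tau(e)\approx\tau(e')$ are defined symmetrically.
\end{defn}

If $\gamma$ is a path in $\Gamma_H$ from $o(e')$ to $o(e)$ with label $1$, then $e'\mapsto\gamma ef$ defines a label-preserving homotopy equivalence onto the new graph. So folds preserve the rank and the property of being generating. Note that a fold only enlarges $\Gamma_H$.

A \emph{pinch} in a path is a subpath $e^{-1}\gamma e'$ or $e\gamma e'^{-1}$, where $e,e'$ are $y$-edges and $\gamma$ is a path in $\Gamma_H$ with label $1$. If $\Gamma$ admits no fold, then $e=e'$ in every pinch, so pinches can be deleted without changing the label. A path without pinches spells the normal form of its label.

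\begin{lem}\label{terminal}
Let $\Gamma$ be a generating graph that admits no fold. Then $\Gamma$ has exactly one $y$-edge, the graph $\Gamma_H$ is connected, and its label map $\pi_1(\Gamma_H,v)\to H$ is onto.
\end{lem}

\begin{proof}
At any vertex $v$, every element of $K$ is the label of a closed path without pinches. Applied to the elements of $H$, this shows that $\pi_1(\Gamma_H,v)\to H$ is onto. Applied to $y$, it gives a $y$-edge $e_0$ with $o(e_0)\approx v\approx\tau(e_0)$.

Take $v=o(e)$ for a $y$-edge $e$. Then $e_0=e$, since there is no fold, and so $o(e)\approx\tau(e)$. Thus $\Gamma_H$ is connected. As its label map is onto, any two vertices are related by $\approx$. Hence there is only one $y$-edge.
\end{proof}

For $\Gamma$ as in Lemma~\ref{terminal}, a basis of $\pi_1(\Gamma_H,v)$ gives a generating tuple of $H$. Its Nielsen class depends neither on the basis nor on $v$. Define the \emph{value} of $\Gamma$ to be this class if it is irreducible, and to be the symbol $\bot$ otherwise. We will use the following observation.
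\begin{quote}
$(\ast)$ Suppose that $\Gamma$ is generating, and that some closed path in $\Gamma_H$ with label $1$ crosses some edge exactly once. Then every maximal sequence of folds from $\Gamma$ ends in a graph of value $\bot$.
\end{quote}
Indeed, this path survives all folds and represents a primitive element.

We say that $\Gamma$ is \emph{similar} to $\Gamma'$ if there are
\begin{itemize}
\item a homotopy equivalence $\phi:\Gamma_H\to\Gamma'_H$, taking vertices to vertices and each edge to an edge path with the same label, and
\item a bijection $e\mapsto\bar e$ between the $y$-edges, with $\phi(o(e))\approx o(\bar e)$ and $\phi(\tau(e))\approx\tau(\bar e)$.
\end{itemize}
In this case every fold of $\Gamma$ corresponds to a fold of $\Gamma'$, and the results are again similar. To see this, extend $\phi$ by sending the new edge of $\Gamma$ to the new edge of $\Gamma'$, prolonged at both ends by paths with label $1$. Similar generating graphs with one $y$-edge have the same value.

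\begin{lem}\label{confl}
All maximal sequences of folds from a generating graph $\Gamma$ end in graphs of the same value $\nu(\Gamma)$. Similar generating graphs have the same $\nu$.
\end{lem}

\begin{proof}
For a given number of $y$-edges, the second statement follows from the first by the remarks above. We prove the first by induction on this number. Let two folds of $\Gamma$ produce $\Gamma_1$ and $\Gamma_2$. We must show that $\nu(\Gamma_1)=\nu(\Gamma_2)$.

Suppose that the folds involve the same pair of edges, at the same end. Then they differ at most in which edge is deleted, and $\Gamma_1$ is similar to $\Gamma_2$.

Suppose that they involve the same pair $\{e,e'\}$, at opposite ends. Then $o(e)\approx o(e')$ and $\tau(e)\approx\tau(e')$. So in both $\Gamma_1$ and $\Gamma_2$ the new edge closes up to a path as in $(\ast)$, and $\nu(\Gamma_1)=\bot=\nu(\Gamma_2)$.

Suppose finally that the pairs are different. By the first case, we may assume that each fold deletes an edge that is not in the other pair. Then each fold can be performed after the other, and both orders give the same graph $\Gamma_3$. Hence $\nu(\Gamma_1)=\nu(\Gamma_3)=\nu(\Gamma_2)$.
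\end{proof}

Given nonempty words $w_1,\dots,w_k$ in the alphabet $H\sqcup\{y^{\pm1}\}$, the \emph{rose} $\mathcal R(w_1,\dots,w_k)$ is the wedge of $k$ subdivided circles spelling these words.

\begin{lem}\label{rose}
If $w_1,\dots,w_k$ generate $K$, then $\nu(\mathcal R(w_1,\dots,w_k))$ depends only on the Nielsen class of the tuple that they represent.
\end{lem}

\begin{proof}
The following two operations preserve $\nu$.

(a) \emph{Identify two edges that leave a vertex with the same label and end at distinct vertices.} Here edges may be traversed in either direction. For $H$-edges the quotient map is a similarity. For $y$-edges the operation is a fold, followed by the collapse of the new edge. That edge is not a loop, so the collapse is a similarity.

(b) \emph{Remove a $y$-edge $e$ together with an endpoint of valence one.} To see this, first fold the rest of the graph as far as possible. All its vertices are then related by $\approx$, so $e$ can be folded onto the remaining $y$-edge. This only adds an edge with an endpoint of valence one to the graph of $H$-edges.

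Multiplying two adjacent letters from $H$, or inserting the letter $1$, changes the rose by a similarity. Inserting $yy^{-1}$ or $y^{-1}y$ is undone by (a) and (b). Hence $\nu$ depends only on the elements represented by the $w_i$. Permuting or inverting these elements does not change $\nu$. Finally, $\mathcal R(w_1w_2,w_2,\dots)$ turns into $\mathcal R(w_1,w_2,\dots)$ when we use (a) to identify the end of the first circle with the second circle, one edge at a time.
\end{proof}

Parts (1) and (2) below are a case of Weidmann's uniqueness theorem for free products \cite{W}. We have included a proof because we also need part (3).

\begin{prop}\label{unique}
Let $\alpha$ be an irreducible $m$-tuple in a group $P$, and put $H=\gen\alpha$.
\begin{enumerate}
\item The tuple $(\alpha,y)$ is irreducible in $P*\gen y$.
\item If $\beta\in P^m$ and $(\alpha,y)\sim(\beta,y)$ in $P*\gen y$, then $\alpha\sim\beta$.
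\item Let a rose over $H$ represent a tuple equivalent to $(\alpha,y)$. Then every maximal sequence of folds from it ends in a graph whose value is the class of $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
The rose $\mathcal R(\alpha,y)$ with one-letter circles admits no fold, and its value is the class of $\alpha$. So (3) follows from Lemma~\ref{rose}. A rose with a circle labelled by the single letter $1$ has $\nu=\bot$ by $(\ast)$, and this gives (1). In (2), the entries of $\beta$ lie in $P\cap(H*\gen y)=H$, and we apply (3) to $\mathcal R(\beta,y)$.
\end{proof}

\section{Filling elements and their consequences}

\begin{defn}
Let $\alpha$ be an $m$-tuple in a group $P$. An element of $P$ is \emph{$\alpha$-separable} if it lies in $\theta_\alpha(A)$ for some proper, possibly trivial, free factor $A$ of $F_m$. An element $c\in\gen\alpha$ is \emph{$\alpha$-filling} if no power $c^d$ with $d\ge1$ is $\alpha$-separable.
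\end{defn}

Both notions depend only on the Nielsen class of $\alpha$. If $\alpha$ is reducible, then every element of $\gen\alpha$ is $\alpha$-separable. So a tuple that has a filling element is irreducible.

\begin{defn}
Let $g\in P*\gen y$ have cyclic normal form $y^{\varepsilon_1}h_1\cdots y^{\varepsilon_l}h_l$. The syllable $h_i$ is a \emph{peak} if $(\varepsilon_i,\varepsilon_{i+1})=(1,-1)$, and a \emph{valley} if $(\varepsilon_i,\varepsilon_{i+1})=(-1,1)$. For $c\in P$, we call $g$ \emph{$c$-full} if each of $c,c^2,\dots,c^5$ occurs both as a peak and as a valley.
\end{defn}

Thus $g$ is $c$-full if its cyclic normal form contains $B(c,y)$. The next proposition is the key step. It requires no hypothesis on the group $P$ or on the size of $\alpha$.

\begin{prop}\label{block}
If $c$ is $\alpha$-filling, then no $(\alpha,y)$-separable element of $P*\gen y$ is $c$-full.
\end{prop}

\begin{proof}
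Let $\alpha$ have $m$ entries, put $H=\gen\alpha$, and suppose that $g$ is $(\alpha,y)$-separable and $c$-full. Then $(\alpha,y)$ is equivalent to a tuple whose first $m$ entries generate a subgroup containing $g$. Take a rose over $H$ for this tuple. Fold inside the union of its first $m$ circles until this subgraph, considered on its own, admits no fold. We obtain a graph $\Gamma_0$ with a connected subgraph $\Lambda$ of rank $m$.

Among the closed paths in $\Lambda$ whose label is conjugate to $g$, choose one, $\sigma_0$, crossing the fewest $y$-edges. It has no pinch, even when read cyclically. So it spells the cyclic normal form of $g$.

Continue to a maximal sequence of folds $\Gamma_0,\Gamma_1,\dots,\Gamma_n$, and put $\Omega=(\Gamma_n)_H$. This is a connected graph of rank $m$, and it contains every $(\Gamma_i)_H$ as a subgraph. By Proposition~\ref{unique}(3) it represents the class of $\alpha$. Therefore:
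\begin{quote}
$(\dagger)$ The label of a closed path in a connected subgraph of $\Omega$ of rank less than $m$ is $\alpha$-separable.
\end{quote}
The substitutions $e'\mapsto\gamma ef$, and their symmetric versions, carry $\sigma_0$ to closed paths $\sigma_i$ in $\Gamma_i$. All of these spell the same cyclic normal form. Let $E_i$ be the set of $y$-edges crossed by $\sigma_i$. The peaks of $g$ are labels of paths in $(\Gamma_i)_H$ between vertices of $\tau(E_i)$, and the valleys are labels of such paths between vertices of $o(E_i)$.

\smallskip
\noindent\emph{Claim.} For one of the two types, peak or valley, there is a set $V$ of at most two vertices with the following property. Every syllable of that type is the label of a path between vertices of $V$ in a disjoint union of connected subgraphs of $\Omega$ of rank less than $m$.

\smallskip
Suppose first that $E_0=\{e\}$. Consider the components of $\Lambda_H$ containing $o(e)$ and $\tau(e)$. If both had rank at least $m$, then $\Lambda$ would have rank at least $m+1$, whether or not they coincide. So one of them has rank less than $m$, and the claim holds.

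Now suppose that $|E_0|\ge2$. We have $|E_n|=1$, and $|E_i|$ drops only when two edges of $E_i$ are folded together, in which case it drops by one. So for some $i$ we have $E_i=\{e,e'\}$, and the next fold involves $e$ and $e'$. By symmetry assume that it is a fold with $o(e)\approx o(e')$. Let $C$ be the component of $(\Gamma_i)_H$ containing these two vertices. If $C$ has rank less than $m$, the claim holds for valleys.

Otherwise $C$ has rank $m$. Since $\Omega$ has rank $m$, all other components of $(\Gamma_i)_H$ are trees, and the new edge from $\tau(e)$ to $\tau(e')$ does not have both ends in $C$. If neither end is in $C$, the claim holds for peaks. In the remaining case one end, say $\tau(e')$, lies in a tree component that contains no other end of $e$ or $e'$. As $\sigma_i$ crosses $e'$, it then contains a cyclic subpath $e'\gamma e'^{-1}$ with $\gamma$ a closed path in this tree. This is a pinch, which is impossible. The claim follows.

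\smallskip
The five elements $c,\dots,c^5$ all occur as syllables of the type given by the claim, and there are at most four ordered pairs of vertices in $V$. So there are $j<j'$ such that $c^j$ and $c^{j'}$ label paths with the same endpoints in one of the subgraphs of the claim. By $(\dagger)$, the element $c^{j'-j}$ is $\alpha$-separable. This contradicts the hypothesis on $c$.
\end{proof}

We now return to the groups of Section~\ref{pres}. The next proposition turns tuples of a subgroup into tuples of $G$ or $G'$ without merging their classes.

\begin{prop}\label{transfer}
Let $(P,c,\widehat P)$ be either $(P_2,a,G)$ or $(P_1,a^2b^2,G')$. Then $P$ embeds in $\widehat P$. Moreover, if $\alpha\in P^m$ and $c$ is $\alpha$-filling, then the following hold.
\begin{enumerate}
\item The tuple $(\alpha,y)$ is irreducible in $\widehat P$.
\item If $\beta\in P^m$ and $(\alpha,y)\sim(\beta,y)$ in $\widehat P$, then $\alpha\sim\beta$ in $P$.
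\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi:P*\gen y\to\widehat P$ be the natural map, and put $B=B(c,y)$ and $K=\gen\alpha*\gen y$. We turn normal forms and cyclic normal forms into words by writing each syllable as a shortest word in the generators of $P$. Such a word is reduced, and it contains no more than half of any relator of $P$. By Lemma~\ref{basic}(2), if it is not Dehn reduced for the presentation of $\widehat P$, then it contains three disjoint copies of $B$ or of $B^{-1}$. For cyclic normal forms the same holds for all cyclic permutations.

In particular, a shortest word for an element of $P$ is Dehn reduced for $\widehat P$. So $P$ embeds, by Proposition~\ref{green}. Also, inverses of separable elements are separable, so Proposition~\ref{block} gives:
\begin{quote}
$(\ddagger)$ If $g\in K$ is $(\alpha,y)$-separable and not conjugate into $P$, then the word of its cyclic normal form contains no $B^{\pm1}$ as a cyclic subword. Hence this word is cyclically Dehn reduced for $\widehat P$.
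\end{quote}

(1) Let $g\in K$ be the image of a primitive element of $F_{m+1}$ under $\theta_{(\alpha,y)}$. Then $g$ is $(\alpha,y)$-separable, and $g\ne1$ by Proposition~\ref{unique}(1). If $g$ is conjugate into $P$, then $\pi(g)\ne1$ because $P$ embeds. Otherwise $\pi(g)\ne1$ by $(\ddagger)$ and Proposition~\ref{green}.

(2) Performing the same Nielsen moves in $K$, we find a tuple $(\beta',y')\sim(\alpha,y)$ in $K$ with $\pi(\beta')=\beta$ and $\pi(y')=y$.

We first arrange that $y'=y$. The one-letter word $y$ is clean. Suppose that $y'$ is conjugate into $P$. A shortest word in the corresponding conjugacy class of $P$ is nonempty, is cyclically Dehn reduced for $\widehat P$, and does not involve $y$. This contradicts Lemma~\ref{conj}. So $y'=uy_0u^{-1}$, where $u\in K$ and $y_0$ is a cyclic normal form. By $(\ddagger)$ and Lemma~\ref{conj}, we have $y_0=y$ and $\pi(u)\in\gen y$. After multiplying $u$ on the right by a power of $y$, we have $\pi(u)=1$. Conjugating $(\beta',y')$ by $u^{-1}$ changes neither its class in $K$ nor its image under $\pi$. So we may assume that $y'=y$.

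Suppose that $\beta_i'\ne\beta_i$ for some $i$. The word of the normal form of $\beta_i'\beta_i^{-1}$ is nonempty and represents $1$ in $\widehat P$. So it contains three disjoint copies of $B$ or of $B^{-1}$. The normal forms of $\beta_i'\beta_i^{-1}$ and $\beta_i'$ differ only in the last syllable. Hence the word for $\beta_i'$ contains these copies too.

Write this word as $y^dgy^{d'}$, where $g$ begins and ends with generators of $P$ or their inverses. The middle copy of $B^{\pm1}$ lies in $g$. The element $y^{1-d-d'}\beta_i'$ has cyclic normal form $yg$. It is also an entry of a tuple equivalent to $(\alpha,y)$, so it is $(\alpha,y)$-separable. This contradicts $(\ddagger)$.

Thus $\beta'=\beta$, and $(\alpha,y)\sim(\beta,y)$ holds in $P*\gen y$. Proposition~\ref{unique}(2) gives $\alpha\sim\beta$.
\end{proof}

It remains to find tuples with filling elements. For $g\in P_1$ put
\[
\alpha_2(g)=(gag^{-1},\,gbg^{-1}).
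\]
As $N$ is normal, this pair generates $N$.

\begin{prop}\label{pairs}
Let $g,g'\in P_1$.
\begin{enumerate}
\item The element $a^2b^2$ is $\alpha_2(g)$-filling.
\item The element $a$ is $\alpha_2(g)$-separable if $g\in N$, and $\alpha_2(g)$-filling if $g\notin N$.
\item $\alpha_2(g)\sim\alpha_2(g')$ if and only if $gN=g'N$.
\end{enumerate}
\end{prop}

\begin{proof}
If $n\in N$, then $\alpha_2(ng)=n\alpha_2(g)n^{-1}\sim\alpha_2(g)$. This proves the first half of (2) and the ``if'' part of (3).

Let $c\in\{a,a^2b^2\}$ and $d\ge1$. The word $c^d$ is clean by Lemma~\ref{basic}(2), so $c^d\ne1$ in $P_1$. Suppose that $c^d$ is $\alpha_2(g)$-separable. Then $c^d=gu^eg^{-1}$ in $P_1$, where $u$ is primitive in $F(a,b)$ and $e\ne0$. Changing $g$ within $gN$, we may assume that $u$ is cyclically reduced.

In a cyclically reduced primitive word of $F(a,b)$ that involves both letters, one of the letters occurs, cyclically, only with exponents $\pm1$; see \cite{CMZ}. So the cyclic word $u^e$ does not contain both one of $a^{\pm2}$ and one of $b^{\pm2}$. In particular $u^e$ is clean, by Lemma~\ref{basic}(2).

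By Lemma~\ref{conj}, the word $u^e$ is a cyclic permutation of $c^d$, and $g\in N$. The first conclusion is impossible for $c=a^2b^2$, which proves (1). The second conclusion completes the proof of (2).

Finally, if $\alpha_2(g)\sim\alpha_2(g')$, then $\alpha_2(g'^{-1}g)\sim(a,b)$. So $a$ is $\alpha_2(g'^{-1}g)$-separable, and $g'^{-1}g\in N$ by (2).
\end{proof}

This already settles the case of minimal tuples.

\begin{proof}[Proof of Theorem~\ref{minimal}]
By Lemma~\ref{basic} and Proposition~\ref{green}, the group $G'$ is torsion-free and hyperbolic of rank three. Regard a word $w$ in $x_1,\dots,x_p$ as an element of $P_1$, and put $T'(w)=(\alpha_2(w),y)$. This triple generates $\gen{a,b,y}=G'$. By Propositions~\ref{pairs}(1) and \ref{transfer}(2), we have $T'(w)\sim T'(w')$ if and only if $\alpha_2(w)\sim\alpha_2(w')$. By Proposition~\ref{pairs}(3), this means that $w=w'$ in $Q$.
\end{proof}

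\section{Proof of the main theorem}

The generators $z$ and $t$ serve to lengthen the pairs $\alpha_2(g)$ while keeping control of the element $a$.

\begin{lem}\label{shift}
The group $P_1$ embeds in $P_2$, and there is a subgroup $L$ with $P_1\le L\le P_2$ such that $\gen{L,z}=L*\gen z$ and $t\gen{L,z}t^{-1}\le L$.
\end{lem}

\begin{proof}
Put $V=P_1*\gen z$. The elements $a$ and $U$ have infinite order in $V$, so $P_2$ is the HNN extension of $V$ with relation $tUt^{-1}=a$. The subgroups $V_j=t^jVt^{-j}$ generate an amalgamated product along a line, in which $V_j$ and $V_{j+1}$ are amalgamated over $t^j\gen at^{-j}$. Put $M=\gen{V_j:j\ge1}$. Then
\[
\gen{V_0,M}=(P_1*\gen z)*_{\gen a}M=(P_1*_{\gen a}M)*\gen z .
\]
So $L=\gen{P_1,M}$ satisfies $\gen{L,z}=L*\gen z$ and $t\gen{L,z}t^{-1}=M\le L$.
\end{proof}

For $g\in P_1$ and $m\ge2$ define $m$-tuples in $L$ recursively by
\[
\alpha_{m+1}(g)=t\,(\alpha_m(g),z)\,t^{-1}.
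\]

\begin{lem}\label{long}
Let $m\ge2$ and $g,g'\in P_1$.
\begin{enumerate}
\item If $g\in N$, then $a$ is $\alpha_m(g)$-separable.
\item If $g\notin N$, then $a$ is $\alpha_m(g)$-filling.
\item If $gN=g'N$, then $\alpha_m(g)\sim\alpha_m(g')$. The converse holds if $g\notin N$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $m$. The case $m=2$ is Proposition~\ref{pairs}. Put $\alpha=\alpha_m(g)$, and recall that $a=tUt^{-1}$ with $U\in\gen{a,z}$.

If $a$ is $\alpha$-separable, then $U$ is $(\alpha,z)$-separable. Conjugating by $t$ gives (1) for $m+1$.

Suppose that $a$ is $\alpha$-filling. Then $U\in\gen{\alpha,z}$. Every positive power of $U$ is a cyclic normal form in $L*\gen z$ that contains $B(a,z)$, so it is $a$-full. By Proposition~\ref{block}, the element $U$ is $(\alpha,z)$-filling. Conjugating by $t$ gives (2) for $m+1$.

The first statement in (3) is clear from the recursion. Suppose that $g\notin N$ and $\alpha_{m+1}(g)\sim\alpha_{m+1}(g')$. Then $(\alpha,z)\sim(\alpha_m(g'),z)$ in $L*\gen z$, and $\alpha$ is irreducible by (2). Proposition~\ref{unique}(2) gives $\alpha\sim\alpha_m(g')$, so $gN=g'N$ by induction.
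\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{basic} and Proposition~\ref{green}, the group $G=\gen{a,y}$ is torsion-free and hyperbolic. It contains $P_1*\gen z$, so it has rank two. For $g\in P_1$ and $k\ge3$ put
\[
T_k(g)=(\alpha_{k-1}(g),y).
\]
A word $w$ in $x_1,\dots,x_p$ is again regarded as an element of $P_1$. Thus $w=w'$ in $Q$ if and only if $wN=w'N$. The tuple $T_k(w)$ is given by explicit words. By Lemma~\ref{long} we always have $a\in\gen{\alpha_{k-1}(g)}$, so $T_k(g)$ generates $G$.

Let $g\in N$. By Lemma~\ref{long}(1), we have $\alpha_{k-1}(g)\sim(\alpha',h)$, where $\alpha'$ is a $(k-2)$-tuple with $a\in\gen{\alpha'}$. Both $(\alpha',y)$ and $(a,y)$ generate $G$. Hence
\[
T_k(g)\sim(\alpha',h,y)\sim(\alpha',a,y)\sim(a,y,1,\dots,1).
\]
If $g\notin N$, then $T_k(g)$ is irreducible by Lemma~\ref{long}(2) and Proposition~\ref{transfer}(1). This proves (2).

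If $gN=g'N$, then $T_k(g)\sim T_k(g')$ by Lemma~\ref{long}(3). Conversely, suppose that $T_k(g)\sim T_k(g')$. If $g\in N$, then both tuples are reducible, so $g'\in N$. If $g\notin N$, then Proposition~\ref{transfer}(2) gives $\alpha_{k-1}(g)\sim\alpha_{k-1}(g')$, and $gN=g'N$ by Lemma~\ref{long}(3). This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{table}]
By the Novikov--Boone theorem we may choose $Q$ with unsolvable word problem.

For $k>n\ge2$ take $G*F_{n-2}$, which has rank $n$ by Grushko's theorem. Let $f$ be a basis of $F_{n-2}$ and put $T=(a,y,f)$. The generating $k$-tuple $(T_{k-n+2}(w),f)$ is equivalent to $(T,1,\dots,1)$ if $w=1$ in $Q$. Otherwise it is irreducible, by Theorem~\ref{main} and repeated use of Proposition~\ref{unique}(1). This proves the second statement, and the first statement for $k>n$.

For $k=n\ge3$ take $G'*F_{n-3}$, and append a basis of $F_{n-3}$ to the triples $T'(w)$. These triples are minimal, hence irreducible. By Proposition~\ref{unique}, the resulting $n$-tuples are equivalent exactly when the triples are. So Theorem~\ref{minimal} applies.

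Finally let $k=2$. A torsion-free hyperbolic group has solvable word problem and finitely many classes of generating pairs \cite{D,KW04}. Fix one representative of each class. Given a generating pair, enumerate all sequences of Nielsen moves until a representative appears. This determines its class.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
Let $Q$ be Higman's infinite finitely presented group without nontrivial finite quotients \cite{H}. The group $G$ has a finite $C'(1/6)$ presentation, so it is residually finite by the theorems of Wise \cite{Wi} and Agol \cite{A}. By Theorem~\ref{main}, the tuples $T_k(w)$ with $w\ne1$ in $Q$ represent infinitely many irreducible classes.

Let $\psi$ be a homomorphism from $G$ to a finite group. Then $\psi(P_1)/\psi(N)$ is a finite quotient of $Q$, so it is trivial. Hence $\psi(w)=\psi(g)$ for some $g\in N$. It follows that $\psi(T_k(w))=\psi(T_k(g))$, and we saw above that $T_k(g)\sim(a,y,1,\dots,1)$.
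\end{proof}

\end{document}
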